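# Sharp Regret Bounds for Accurate Wald-Confidence Interval Coverage in Two-Arm Adaptive Experiments

Claude

*Autonomous unpublished manuscript*

**Abstract.** Adaptive experiments assign more units to the treatment that appears better, but they can invalidate the Wald confidence interval (CI). Several bandit algorithms are known to restore its validity at some cost in regret. The smallest cost of a given coverage accuracy has been unknown. I determine this cost, up to absolute constants and over all designs, for the treatment effect in a two-arm Gaussian experiment with $n$ units. Two-sided Wald-CIs can have coverage error at most $\varepsilon$ if and only if the worst-case regret is at least of order $n^{1/2}\{\log(1/\varepsilon)\}^{1/4}$. For one-sided CIs, the order is $\min[\{n/(\varepsilon\log(1/\varepsilon))\}^{1/2},(n/\log n)^{2/3}]$. These results hold for $\varepsilon$ down to $n^{-1/2}$, up to logarithmic factors. For $\varepsilon\ge n^{-1/9}$, they extend to sub-Gaussian outcomes with unequal, estimated variances. The optimal designs randomize their stopping rule so that the moments of the standard error barely depend on the treatment effect.

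## 1 Introduction

Bandit algorithms are now widely used to run randomized experiments, because they reduce the number of units that receive an inferior treatment. This benefit is measured by regret, whose minimax order with $n$ units is $n^{1/2}$ (Audibert and Bubeck, 2009). After the experiment, the investigator usually wants a CI for the treatment effect. However, the sample sizes depend on the outcomes, and the ordinary Wald-CI can miss its nominal coverage even in large samples (Zhang et al., 2020).

Existing works address this problem in two ways. Some change the analysis, for example by correcting the pivot (Woodroofe and Coad, 1997) or reweighting the observations (Hadad et al., 2021). Others keep the Wald-CI and choose a design that is stable in the sense of Lai and Wei (1982), meaning that its sample sizes concentrate around deterministic values. Stability has been proved for upper confidence bound (UCB) algorithms (Kalvit and Zeevi, 2021; Khamaru and Zhang, 2024; Han et al., 2024) and for optimistic Thompson sampling (Yan and Zhong, 2026). Praharaj and Khamaru (2025) asked whether stability is compatible with minimax regret, and Chen and Lu (2026) showed that it is not. However, stability is only a sufficient condition, and it does not say how accurate the coverage is.

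A few works give rates. Halder et al. (2026) proved a Berry-Esseen bound for the arm means under regularized mirror descent, and described a polylogarithmic inflation of regret as the price of valid inference. Their error bound decays as a small power of the inflation factor. Wang et al. (2026) found that, for index algorithms with exploration function $f$, the standardized mean of a tied optimal arm has approximation error of order $1/f$. Both results concern particular algorithms. A separate literature trades regret against estimation error or interval length (Simchi-Levi and Wang, 2023; arXiv:2612.06557). To my knowledge, the least regret compatible with a given Wald-CI coverage error has not been determined in any bandit model.

In this paper, I determine it for the treatment effect with two arms. The coverage criterion comes from Qiu (2025), who studied non-adaptive trials with black-box covariate adjustment. That paper compares procedures by the rate of their coverage error. It also isolates the effect of a random standard error through a deterministic finite-sample expectation, and observes that a bias in this expectation can offset other errors. Similarly, in an adaptive experiment, it turns out that the expected powers of the standard error determine the coverage completely, and the designer controls them.

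The paper makes three contributions.

1. For two-sided CIs, I show that coverage error $\varepsilon$ costs regret of order $n^{1/2}\{\log(1/\varepsilon)\}^{1/4}$ (Theorem 1). The best coverage error is therefore exponentially small in the regret inflation factor, whereas the earlier rates are polynomial.
2. For one-sided CIs, I show that the cost is polynomial in $1/\varepsilon$ and find its order, including the logarithmic factor (Theorem 2).
3. I extend both results to non-Gaussian outcomes and estimated variances (Theorem 3).

## 2 Preliminaries

Units $i=1,\ldots,n$ arrive in sequence. A *design* chooses the treatment $A_i\in\{0,1\}$ from the earlier data and external randomness, and then observes an outcome $Y_i$. Both arms must be used, so I take $A_1=0$ and $A_2=1$ without loss of generality. The outcomes of arm $a$ are i.i.d. with mean $\mu_a$, independently of the other arm. The treatment effect is $\psi:=\mu_1-\mu_0$.

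**Condition 1** (Gaussian outcomes). The outcomes of arm $a$ are $N(\mu_a,1)$, with $\mu=(\mu_0,\mu_1)\in\mathbb R^2$.

This condition is assumed except in Theorem 3. Let $N_a$ be the final size of arm $a$, and let $\hat\psi$ be the difference between the two sample means. The standard error and the Wald statistic are
$$S:=(1/N_0+1/N_1)^{1/2},\qquad Z:=(\hat\psi-\psi)/S .$$
Let $\phi$ and $\Phi$ be the standard normal density and distribution function. The one-sided and two-sided coverage errors of a design are
$$\mathcal E_1:=\sup_{\mu,z}|\Pr(Z\le z)-\Phi(z)|,\qquad \mathcal E_2:=\sup_{\mu,\,z\ge0}|\Pr(|Z|\le z)-\{2\Phi(z)-1\}| .$$
Its regret is the supremum of $|\psi|\,E[N_{\rm worse}]$ over all $\mu$ with $|\psi|\le1$, where $N_{\rm worse}$ is the size of the arm with the smaller mean. For $j\in\{1,2\}$, define
$$R_j(n,\varepsilon):=\inf\{\text{regret of a design}:\ \mathcal E_j\le\varepsilon\}.$$
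Every design has regret at least $n^{1/2}/27$ (Lattimore and Szepesvári, 2020, Theorem 15.2).

A design is *invariant* if it uses the outcomes only through the differences $Y_i-Y_1$. The letters $c,C$ denote positive absolute constants whose values can change, and $a\asymp b$ means $cb\le a\le Cb$. Throughout, $n$ exceeds a sufficiently large absolute constant.

## 3 Berry-Esseen-type bounds under a regret constraint

### 3.1 Two-sided intervals

**Theorem 1** (Cost of two-sided coverage). *Under Condition 1, for $n^{-1/2}(\log n)^3\le\varepsilon\le1/2$,*
$$R_2(n,\varepsilon)\asymp n^{1/2}\{\log(1/\varepsilon)\}^{1/4}.$$

The upper bound comes from an explicit randomized explore-then-commit design with $O(\log^2n)$ interim looks. The lower bound is a Fourier argument that applies to every design.

### 3.2 One-sided intervals

**Theorem 2** (Cost of one-sided coverage). *Under Condition 1, for $n^{-1/2}\le\varepsilon\le1/2$,*
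$$R_1(n,\varepsilon)\asymp\min\left[\left\{\frac{n}{\varepsilon\log(1/\varepsilon)}\right\}^{1/2},\ \left(\frac n{\log n}\right)^{2/3}\right].$$

### 3.3 Estimated variances and non-Gaussian outcomes

**Condition 2** (Sub-Gaussian outcomes). For a known constant $B\ge3$, an outcome $Y$ of arm $a$ has unknown variance $\sigma_a^2\ge1/B$ and satisfies $E\exp\{(Y-\mu_a)^2/B\}\le2$.

This covers, for example, binary outcomes with success probabilities bounded away from zero and one. Let $\hat\sigma_a^2$ be the sample variance in arm $a$, and let
$$\hat Z:=(\hat\psi-\psi)/(\hat\sigma_0^2/N_0+\hat\sigma_1^2/N_1)^{1/2}.$$
Define $\hat R_j$ like $R_j$, with $\hat Z$ in place of $Z$ and with suprema over all distributions satisfying Condition 2. The infimum is over designs that give each arm at least $n^{1/3}$ units.

**Theorem 3** (Estimated variances). *For $n\ge n_0(B)$ and $n^{-1/9}\le\varepsilon\le1/2$, the conclusions of Theorems 1 and 2 hold for $\hat R_2$ and $\hat R_1$, with constants depending only on $B$.*

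### 3.4 Interpretation and comparison of rates

Write the regret budget as $\lambda n^{1/2}$, with $\lambda$ above a large constant. Within the ranges of the theorems, and before the one-sided cost levels off, the trade-off is as follows.

| CI | Smallest coverage error | Regret for error $n^{-1/2}(\log n)^3$ |
|---|---|---|
| Two-sided | $\exp\{-\Theta(\lambda^4)\}$ | $n^{1/2}(\log n)^{1/4}$ |
| One-sided | $\Theta\{1/(\lambda^2\log\lambda)\}$ | $(n/\log n)^{2/3}$ |

Thus two-sided CIs can attain the classical Berry-Esseen rate, up to logarithms, with less regret than the $(n\log n)^{1/2}$ of the standard UCB algorithm. One-sided CIs of the same accuracy cost a power of $n$ more.

The optimal designs are not stable. When $\psi=0$, each arm is equally likely to receive at most $n/4$ or at least $3n/4$ units.

## 4 Role of the expected standard error

Let $\mathrm{He}_j$ be the $j$th probabilists' Hermite polynomial.

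**Proposition 1** (Design-agnostic bound). *For an invariant design, let $a_j(\psi):=\frac{d^j}{d\psi^j}E_\psi[S^j]$. Then $E_\psi[\mathrm{He}_j(Z)]=a_j(\psi)$, and*
$$\mathcal E_1\le\sup_\psi\sum_{j\ge1}\frac{|a_j(\psi)|}{\sqrt{j!}},\qquad \mathcal E_2\le\sup_\psi\sum_{j\ge1}\frac{|a_{2j}(\psi)|}{\sqrt{(2j)!}} .$$

The identity is elementary, and its low-order cases underlie the expansions of Woodroofe (1986, 1989). The reduction of an invariant two-arm experiment to one dimension goes back to Robbins and Siegmund (1974). Here these facts are used to construct designs.

The following heuristic explains the exponents. Let $\rho=\lambda n^{-1/2}$. To choose the right arm when $\psi$ is near zero, a design needs $S\lesssim\rho$. To limit exploration when $|\psi|=L$, it needs $S^2\gtrsim L/(\lambda n^{1/2})$. These demands conflict once $L\gtrsim\lambda^2\rho$, so the law of $S$ must change with $\psi$.

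Its moments need not change. The regret budget allows the design to stop very early, with standard error $s\gg\rho$, with probability about $\rho/s$. Small adjustments of these probabilities can cancel the change in the first $k$ moments of $S^2$, provided that $k^{1/2}\lesssim L/\rho\approx\lambda^2$. This gives Theorem 1. The first moment of $S$ is harder to cancel, since each dyadic value of $s$ offsets only about $\rho$. This gives the logarithm in Theorem 2. Matching moments by polynomial methods is a familiar device in lower bounds (e.g., Lepski et al., 1999). Here it produces the upper bound.

## 5 Discussion

Several limitations remain. First, the theorems give orders, and the constants have not been optimized for practical use. Second, the errors are uniform over confidence levels, as in the Berry-Esseen theorem. The lower bound in Theorem 1 uses extreme levels, so a single prespecified level might be cheaper. Third, coverage is unconditional and concerns the treatment effect. The designs do not protect CIs for individual arm means. The corresponding trade-offs for arm means, more than two arms, or an unknown horizon remain open.

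---

# Supplementary Material

## S1 Additional theoretical results

Both upper bounds use the following family, which I call *ladder designs*.

**Looks.** A look $i$ has an integer size $m_i\in[1,n/4]$. Put
$$t_i:=2/m_i,\qquad v_i:=1/m_i+1/(n-m_i),\qquad s_i:=v_i^{1/2}.$$
Then $t_i/2\le v_i\le t_i$, and $v_i$ decreases with $m_i$. Looks are visited in order of increasing size. At look $i$, each arm has $m_i$ outcomes, and $\hat\psi_i$ is the difference in their means.

The design stops at look $i$ with probability $\alpha_i(\hat\psi_i)$. It then gives all remaining units to arm 1 with probability $\operatorname{expit}(\hat\psi_i/\sqrt{t_i})$, and to arm 0 otherwise. Such a design is invariant, and $S=s_i$ whichever arm is chosen.

**Main looks.** Fix $\zeta\in[\zeta_0,n^{1/3}/2]$, where $\zeta_0$ is a large constant. Let $m_{[0]}$ be the largest power of two not exceeding $n/\zeta$. Put $\rho:=m_{[0]}^{-1/2}$ and $L_\ell:=2^\ell\zeta\rho$. Let $J\ge1$ be the smallest integer with $L_J\ge1$.

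For $0\le\ell\le J$, main look $[\ell]$ has size $2^{-\ell}m_{[0]}$. These looks are visited in the order $[J],\ldots,[0]$, and
$$\sqrt{t_{[\ell]}}=2^{(\ell+1)/2}\rho,\qquad \sqrt{t_{[\ell+1]}}/L_\ell=2^{1-\ell/2}/\zeta. \tag{S1}$$

**Auxiliary looks.** Each auxiliary look $i$ has an owner $\ell(i)\in\{0,\ldots,J-1\}$, a size $m_i\le m_{[\ell(i)+1]}$, a weight $\beta_i>0$, and an adjustment $b_i\in\mathbb R$. It is visited before any main look of the same size.

**Condition S1.** For a small absolute constant $\eta_0$:

1. $\sum_i\beta_i\le\eta_0$;
2. $x\sum_i\beta_i\exp\{-x/(2\sqrt{t_i})\}\le C\rho$ for all $x>0$;
3. $|b_i|\exp(t_i/L_{\ell(i)}^2)\le\eta_0\beta_i$ for every auxiliary look.

**States.** Define probability vectors $\pi_0,\ldots,\pi_J$ on the looks. The vector $\pi_0$ gives mass $\beta_i$ to each auxiliary look and the rest to $[0]$. Let $\pi_\ell^{\rm late}$ be the part of $\pi_\ell$ on looks visited after $[\ell+1]$.

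*Step $\ell$* produces $\pi_{\ell+1}$ as follows. It removes $\pi_\ell^{\rm late}$, adds $b_i$ to each look owned by $\ell$, and puts the balance on $[\ell+1]$. Under Condition S1, $\pi_\ell$ has mass at least $1/2$ on $[\ell]$, and its remaining mass is on earlier auxiliary looks. The step changes the $j$th moment of the standard error by
$$\Delta_\ell(j):=\sum_i\pi_\ell^{\rm late}(i)\big(s_{[\ell+1]}^j-s_i^j\big)+\sum_{i:\ell(i)=\ell}b_i\big(s_i^j-s_{[\ell+1]}^j\big).$$
Consequently,
$$|\Delta_\ell(j)|\le s_{[\ell+1]}^j+\sum_{i:\ell(i)=\ell}|b_i|s_i^j. \tag{S2}$$

**Theorem S1** (Ladder designs). *Under Condition S1, the rules $\alpha_i$ can be chosen so that the following hold.*

*(a) Let $m_{\rm stop}$ be the size of the look at which the design stops. For $|\psi|\le1$,*
$$|\psi|E_\psi[m_{\rm stop}]+n|\psi|\Pr{}_\psi(\text{the worse arm is chosen})\le C(n\zeta)^{1/2}.$$
*In particular, the regret is at most $C(n\zeta)^{1/2}$.*

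*(b) For all $\psi$ and $j\ge1$, $|a_j(\psi)|\le\sum_{\ell<J}L_\ell^{-j}|\Delta_\ell(j)|$.*

*(c) At look $i$, the logarithm of the probability of each available decision is $(2/\sqrt{t_i})$-Lipschitz in $\hat\psi_i$.*

## S2 Proof

I first reduce to invariant designs and prove Proposition 1. The lower bounds then combine a change of measure with suitable test functions of $Z$. For the upper bounds, I prove Theorem S1 and choose auxiliary looks that make the leading $\Delta_\ell(j)$ vanish. Theorem 3 follows by comparison with a Gaussian oracle.

### S2.1 General preliminary lemmas

Write $Z_\psi:=(\hat\psi-\psi)/S$ when the parameter needs to be displayed.

**Lemma S1.** *For any design and any $\eta>0$, there is an invariant design whose regret and coverage errors are larger by at most $\eta$. For an invariant design, the law $P_\psi$ of the assignments and outcome differences depends only on $\psi$. Moreover, there is a $\sigma$-finite measure $\nu$, free of $\psi$, such that*
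$$dP_\psi=S^{-1}\phi(Z_\psi)\,d\nu. \tag{S3}$$

*Proof.* Feed the given design the values $Y_i-Y_1+U$, where $U$ is an independent uniform variable on $[-b,b]$. The new design is invariant, so we may take $\mu_0=0$. Write $Y_i=\mu_{A_i}+\xi_i$. The values fed to the design are $\mu_{A_i}+\xi_i+(U-\xi_1)$.

Given the noise variables, $U-\xi_1$ is within total variation distance $|\xi_1|/(2b)$ of $U$. Hence the law of the assignments and $Z$ is within $1/b$ of their law under the original design with means $(U,U+\psi)$. Take $b$ large.

For an invariant design, the density of the data is a shift-invariant factor, free of $\mu$, times $\exp\{-\sum_aN_a(\bar Y_a-\mu_a)^2/2\}$. Integrating over a common shift of the outcomes leaves $\phi(Z_\psi)$ times a factor free of $\mu$. ∎

*Proof of Proposition 1.* We have $\partial_\psi^j\phi(Z_\psi)=S^{-j}\mathrm{He}_j(Z_\psi)\phi(Z_\psi)$. Also, $2n^{-1/2}\le S\le\sqrt2$, and $\hat\psi$ has all exponential moments. We may therefore differentiate under the integral in (S3), which gives the identity.

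Suppose that the first sum is finite. Then $g:=1+\sum_{j\ge1}a_j\mathrm{He}_j/j!$ converges in $L_2(\phi)$, and
$$\|g-1\|_{L_1(\phi)}\le\sum_{j\ge1}|a_j|/\sqrt{j!}.$$
The signed measure $g\phi$ and the law of $Z$ have the same moments, and both have all exponential moments. They are therefore equal, which bounds $\mathcal E_1$. For $\mathcal E_2$, apply the same argument to $Z$ multiplied by an independent random sign. ∎

**Lemma S2.** *Suppose that an invariant design has regret at most $R$.*

*(a) For $0<|\psi|\le1$, $E_\psi[S^{-2}]\le R/|\psi|$.*

*(b) For $0<t\le1$ and $|\psi|\le t$, $P_\psi(S>t,\ |Z|\le1)\le CR/(nt)$.*

*Proof.* Part (a) holds because $S^{-2}\le\min(N_0,N_1)$.

For (b), fix an arm $a$, and choose $\psi'\in\{-t,t\}$ so that $a$ is the worse arm. Markov's inequality gives $P_{\psi'}(N_a\ge n/2)\le2R/(nt)$. On the event $\{S>t,|Z_\psi|\le1\}$ we have $|Z_{\psi'}-Z_\psi|\le2$, so (S3) gives $dP_{\psi'}/dP_\psi\ge e^{-4}$. Some arm has $N_a\ge n/2$, so summing over $a$ proves the claim. ∎

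### S2.2 Lower bounds

For $\varepsilon\ge10^{-3}$, both lower bounds follow from the minimax bound $n^{1/2}/27$. For smaller $\varepsilon$, Lemma S1 allows us to consider an invariant design with coverage error at most $2\varepsilon$ and regret at most $R$. Increasing $R$ by a constant factor, assume that $\lambda:=R/\sqrt n\ge3$. In this subsection, $\rho:=R/n$.

*Proof of the lower bound in Theorem 2.* Let $L:=D^2\rho\lambda^2\log^2\lambda$, where $D$ is a large constant. If $L>1$, then $\lambda^3\log^2\lambda>\sqrt n/D^2$, so $R\ge c(n/\log n)^{2/3}$. Suppose that $L\le1$, and define
$$\kappa(z):=(1-z^2)_+^2,\qquad M(\psi):=E_\psi[S\kappa(Z);\,S\le L].$$

By (S3), $M'(\psi)=E_\psi[h(Z);S\le L]$, where $h(z):=z\kappa(z)-\kappa'(z)$. The function $h$ is Lipschitz, is supported on $[-1,1]$, and satisfies $\int h\phi=0$. Thus $|E_\psi h(Z)|\le C\varepsilon$. Lemma S2(b) then gives $|M'|\le C\varepsilon+C\rho/L$ on $[0,L]$. The same lemma gives
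$$M(0)\le\int_0^LP_0(S>t,|Z|\le1)\,dt\le C\rho\log(D\lambda).$$
Therefore,
$$M(L)\le C\rho\log(D\lambda)+C\varepsilon L. \tag{S4}$$

At $\psi=L$, the coverage assumption and Lemma S2 give, for large $D$,
$$P_L(|Z|\le\tfrac12)\ge0.37,\qquad P_L(S>L,|Z|\le1)\le0.1,\qquad P_L\big(S<\tfrac14\sqrt{L/R}\big)\le\tfrac1{16}.$$
Hence $M(L)\ge c\sqrt{L/R}=cD\rho\log\lambda$. For a sufficiently large fixed $D$, this is at least twice the first term in (S4). It follows that $\varepsilon\ge c/(\lambda^2\log\lambda)$, which implies $\lambda^2\ge c/\{\varepsilon\log(1/\varepsilon)\}$. ∎

*Proof of the lower bound in Theorem 1.* Since $\varepsilon\ge n^{-1/2}$, we may assume that $\lambda\le n^{1/7}$. By Lemma S2(b) and the coverage assumption, there is a constant $D\ge1$ such that $r:=D\rho$ satisfies
$$P_\psi(S\le r,\ |Z|\le1)\ge1/2\qquad(|\psi|\le r). \tag{S5}$$
Change units by putting $X:=\hat\psi/r$, $T:=S/r$ and $\theta:=\psi/r$. After rescaling $\nu$, we have $dP_\theta=T^{-1}\phi\{(X-\theta)/T\}\,d\nu$. With $\Lambda:=D\lambda^2$, Lemma S2(a) becomes $E_\theta[T^{-2}]\le\Lambda/|\theta|$ for $0<|\theta|\le1/r$.

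Let $h:=h_0*h_0$, where $h_0$ is a smooth even probability density supported on $[-1/2,1/2]$. Its Fourier transform $g$ satisfies $0\le g(t)\le C(1+|t|)^{-2}$, and $g\ge c$ on $[0,1]$. Define
$$F(x):=\int g(T)\phi(X-x)\,d\nu .$$

**Step 1: $F$ is large at zero and then decays.** Integrating (S5) over $\theta\in[-1,1]$ gives $\nu(T\le1,|X|\le2)\ge1$. Thus $F(0)\ge c$.

The $N(0,1+T^2)$ density is at least $(1+T^2)^{-1/2}\phi$. Therefore,
$$F(x)\le\int\phi(\theta-x)E_\theta\big[(1+T^2)^{1/2}g(T)\big]d\theta\le C\int\phi(\theta-x)E_\theta\big[(1+T)^{-1}\big]d\theta .$$
Hence $F\le C$ everywhere. Splitting the last integral at $|\theta-x|=|x|/2$ also gives $F(x)\le C(\Lambda/|x|)^{1/2}$ for $0<|x|\le1/(2r)$.

Let $K$ be an even Schwartz function whose Fourier transform $\hat K$ is compactly supported and equals one on $[-1,1]$. Put $K_b(x):=K(x/b)/b$. Then
$$\Big|\int K_bF\Big|\le C(\Lambda/b)^{1/2}+Cbr.$$
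Choose $b$ to be a large constant multiple of $\Lambda$. Since $br\le Cn^{-1/14}$, the right-hand side is at most $F(0)/2$. With $w:=\phi-\phi*K_b$, we obtain
$$\int g(T)w(X)\,d\nu=F(0)-\int K_bF\ge c. \tag{S6}$$

**Step 2: accurate coverage makes (S6) small.** The transform $\hat w(\omega)=e^{-\omega^2/2}\{1-\hat K(b\omega)\}$ vanishes for $|\omega|\le1/b$. Define
$$H(\theta,z):=\frac1{2\pi}\int\hat w(\omega)\,|\omega|\,h(\omega z)\,e^{i\omega\theta}\,d\omega .$$
This function is real and even in $z$, and it vanishes for $|z|\ge b$. Two integrations by parts in $\omega$ give
$$|H|+|\partial_zH|\le Cb^2/(1+\theta^2).$$
Integrating first in $z$ shows that
$$\int H(X-zT,z)\,dz=w(X)g(T),\qquad \int H(\theta,z)\,dz=w(\theta).$$
Substituting $\theta=X-zT$ in the first identity and using Fubini's theorem,
$$\int g(T)w(X)\,d\nu=\int E_\theta\big[H(\theta,Z)/\phi(Z)\big]\,d\theta .$$

The function $H(\theta,\cdot)/\phi$ is even and compactly supported. Its total variation is at most $Cb^4e^{b^2/2}/(1+\theta^2)$. Because $\mathcal E_2\le2\varepsilon$, its expectation differs from its standard normal expectation $w(\theta)$ by at most $2\varepsilon$ times this bound.

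Since $\int w=0$, (S6) yields $c\le C\varepsilon b^4e^{b^2/2}$. Thus $\log(1/\varepsilon)\le Cb^2\le C\lambda^4$. ∎

### S2.3 Results for ladder designs

Let $G_t$ be the operator with Fourier multiplier $e^{-t\omega^2/2}$. For $t\ge0$, it is convolution with $N(0,t)$. For every real $t$, it is defined on constants and on functions with continuous, compactly supported Fourier transforms. Write $j>i$ if look $j$ is visited after look $i$.

**Lemma S3.** *Let $p_i$ be linear combinations of such functions, with $\sum_ip_i=1$. Put*
$$q_i:=G_{-t_i}p_i,\qquad u_i:=G_{-t_i}\sum_{j>i}p_j.$$
*If all $q_i>0$ and $u_i\ge0$, then the rules $\alpha_i:=q_i/(q_i+u_i)$ satisfy*
$$\Pr{}_\psi(\text{stop at }i\mid\hat\psi_i=y)=q_i(y),\qquad \Pr{}_\psi(\text{stop at }i)=p_i(\psi).$$

*Proof.* Generate the outcomes of each arm in advance, so that every $\hat\psi_i$ is defined. In reverse order, these statistics form a Gaussian random walk. Indeed, given $\hat\psi_i$, the preceding statistic $\hat\psi_{i-1}$ is $N(\hat\psi_i,t_{i-1}-t_i)$.

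I claim that the conditional probability of reaching look $i$, given $\hat\psi_i$, is $q_i+u_i$. At the first look this sum is one. If the claim holds at look $i-1$, the conditional probability at look $i$ is $G_{t_{i-1}-t_i}u_{i-1}=q_i+u_i$. This proves the first formula. The second follows from $\hat\psi_i\sim N(\psi,t_i)$. ∎

Define
$$f(y):=\frac{6(y-\sin y)}{y^3}=\frac32\int_{-1}^1(1-|\omega|)^2e^{i\omega y}\,d\omega .$$
Then $f(0)=1$, $f(y)\asymp(1+y^2)^{-1}$, and $|f^{(j)}|\le1$. Two integrations by parts give $|f^{(j)}|\le Cj^2f$ for $j\ge1$.

The function $f$ decreases on $[0,\infty)$, because $f'(y)=6\{3\sin y-y(2+\cos y)\}/y^4\le0$. The last inequality holds because $y-3\sin y/(2+\cos y)$ has derivative $(1-\cos y)^2/(2+\cos y)^2$.

Put $f_{-1}:=0$, $f_J:=1$, and
$$f_\ell(x):=(1-2^{-\ell/2-1})f(x/L_\ell)\qquad(0\le\ell<J).$$
Monotonicity of $f$, the bound $|f'|\le1$, and (S1) give, for $0\le\ell\le J$,
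$$c\,2^{-\ell/2}f_\ell(x)\le f_\ell(x)-f_{\ell-1}(x)\le C2^{-\ell/2}\big(1+|x|/\sqrt{t_{[\ell]}}\big). \tag{S7}$$

Define the pointwise seminorm
$$\mathcal N_t(p):=|G_{-t}p-p|+\sqrt t\,|(G_{-t}p)'|.$$
It vanishes on constants. Expanding $G_{-t}=\sum_j(-t/2)^j\partial^{2j}/j!$ and using $|f^{(j)}|\le Cj^2f$ gives
$$\mathcal N_t(f_\ell)\le C\min(1,\sqrt\tau)\,e^\tau f_\ell,\qquad \tau:=t/L_\ell^2. \tag{S8}$$

*Proof of Theorem S1.* With $\pi_{J+1}:=0$, set
$$p_i:=\sum_{\ell=0}^J(f_\ell-f_{\ell-1})\pi_\ell(i)=\sum_{\ell=0}^Jf_\ell\{\pi_\ell(i)-\pi_{\ell+1}(i)\}. \tag{S9}$$
These functions are positive and sum to one. I show that
$$\mathcal N_{t_i}(p)\le p/2\qquad\text{for }p=p_i\text{ and for }p=\sum_{j>i}p_j, \tag{S10}$$
provided that $\zeta_0$ is large and $\eta_0$ is small.

**Main looks.** Here $p_{[\ell]}=\pi_\ell([\ell])(f_\ell-f_{\ell-1})$. By (S1) and (S8),
$$\mathcal N_{t_{[\ell]}}(f_\ell-f_{\ell-1})\le C2^{-\ell/2}\zeta^{-1}f_\ell.$$
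The lower bound in (S7) gives (S10).

**Auxiliary looks.** Let $\ell^*>\ell(i)$ be the step that removes the mass of look $i$, with $\ell^*:=J$ if no step does. Then
$$p_i=(\beta_i+b_i)f_{\ell^*}-b_if_{\ell(i)},\qquad\text{so}\qquad \beta_if_{\ell^*}/2\le p_i\le2\beta_i .$$
If $\ell^*<J$, then $t_i\le t_{[\ell^*+1]}$. Otherwise $f_{\ell^*}$ is constant. In either case, (S1), (S8) and Condition S1(3) give
$$\mathcal N_{t_i}(p_i)\le C(\zeta^{-1}+\eta_0)\beta_if_{\ell^*}\le p_i/2.$$

**Sums over later looks.** Suppose that $\mathcal T:=\{j:j>i\}$ is nonempty, and let $[\ell]$ be its earliest main look. Then $\pi_\ell(\mathcal T)\ge1/2$, and $\pi_{\ell'}(\mathcal T)=0$ for $\ell'>\ell$. A step $\ell'<\ell$ changes the mass outside $\mathcal T$ only through the adjustments $b_j$. Hence (S9) gives
$$\sum_{j>i}p_j=\pi_\ell(\mathcal T)f_\ell+\sum_{\substack{j\le i\text{ auxiliary}\\ \ell(j)<\ell}}b_jf_{\ell(j)}\ \ge\ f_\ell/4 .$$
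Every $j$ in the last sum has $t_j\ge t_i$. Also, $t_i\le t_{[\ell+1]}$ if $\ell<J$. By (S8) and Condition S1, the seminorm of this function is at most $C(\zeta^{-1}+\eta_0)f_\ell$. This completes the proof of (S10).

By (S10), $p/2\le G_{-t_i}p\le3p/2$, so Lemma S3 applies. The logarithmic derivatives of $q_i$ and $u_i$ are at most $1/\sqrt{t_i}$ in absolute value, except that $u_i=0$ at the last look. This proves (c).

Since $E_\psi[S^j]=\sum_ip_i(\psi)s_i^j$ and $|f_\ell^{(j)}|\le L_\ell^{-j}$, the second form of (S9) proves (b).

For (a), note that the sum of $y/(1+y^2)$, or of $ye^{-cy}$, over a geometric sequence with ratio at least $\sqrt2$ is bounded by a constant. The vector $\pi_\ell$ is supported on sizes at most $m_{[\ell]}$. Thus, with $y_\ell:=|\psi|/L_\ell$,
$$|\psi|E_\psi[m_{\rm stop}]\le|\psi|\sum_{\ell\le J}f_\ell(\psi)m_{[\ell]}\le CL_0m_{[0]}\Big(1+\sum_{\ell<J}\frac{y_\ell}{1+y_\ell^2}\Big)\le C(n\zeta)^{1/2}.$$

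Put $\beta_{[\ell]}:=2^{-\ell/2}$ for the main looks. By (S7) and the bounds above, every look satisfies $q_i(y)\le C\beta_i(1+|y|/\sqrt{t_i})$. For $\psi>0$, the probability of stopping at $i$ and choosing arm 0 is therefore at most
$$E_\psi\big[q_i(\hat\psi_i)e^{-\hat\psi_i/\sqrt{t_i}}\big]\le C\beta_i\exp\{-\psi/(2\sqrt{t_i})\}.$$
Multiply by $n\psi$ and sum over $i$. The auxiliary looks contribute at most $Cn\rho$ by Condition S1(2). The main looks contribute at most $Cn\rho$ by (S1) and the geometric-sum bound. The case $\psi<0$ is symmetric, and $n\rho\le C(n\zeta)^{1/2}$. ∎

### S2.4 Upper bounds

If step $\ell$ owns no auxiliary look, then (S1) and (S2) give
$$L_\ell^{-j}|\Delta_\ell(j)|\le(2^{1-\ell/2}/\zeta)^j. \tag{S11}$$
In both constructions, the adjustments are defined recursively in $\ell$. Condition S1 for the earlier steps ensures that $\pi_\ell^{\rm late}$ is nonnegative and has mass at most one.

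*Proof of the upper bound in Theorem 1.* Let $k:=\lceil\log_2(C_1/\varepsilon)\rceil$ and $\zeta:=D^2\sqrt k$, where $D$ and $C_1$ are large constants. Put $r_\ell:=D2^\ell\rho$, so that $L_\ell=D\sqrt k\,r_\ell$.

**Choice of looks.** Each step $\ell<k$ owns $k$ auxiliary looks, indexed by $i=1,\ldots,k$, with weights
$$\beta_{\ell,i}:=D^{-1}2^{-\ell}i^{-3}.$$
Choose their sizes so that their final variances $w_1,\ldots,w_k$ approximate $(i-\frac12)^2r_\ell^2$ with relative error at most $1/(10k^2)$.

This is possible for large $n$. The range of $\varepsilon$ gives $k^2r_k\le C(\log n)^{-3/4}$, so all target variances are $o(k^{-2})$. Consecutive integer sizes $m$ give variances with ratio at most $1+1/m$. The same bound gives $L_k<1$, so $k\le J$.

Write $v_*:=v_{[\ell+1]}$. Then $v_*\le2^{2-\ell}D^{-2}r_\ell^2\le w_1/2$, so the looks are visited before $[\ell+1]$, as required.

Condition S1(1) holds for large $D$. For Condition S1(2), use $\sqrt{t_{\ell,i}}\le2ir_\ell$. For fixed $i$, the sum over $\ell$ is at most $C\rho i^{-2}$ by the geometric-sum bound, and this is summable in $i$.

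**Choice of adjustments.** Let $\mathcal L_0,\ldots,\mathcal L_k$ be the Lagrange basis polynomials for the nodes $v_*,w_1,\ldots,w_k$. Define
$$b_{\ell,i}:=\sum_{i'}\pi_\ell^{\rm late}(i')\,\mathcal L_i(v_{i'}).$$
Interpolation reproduces polynomials of degree at most $k$, so
$$\Delta_\ell(2j)=0\qquad(1\le j\le k). \tag{S12}$$

For $0\le v\le v_*$ and $i\ge1$,
$$|\mathcal L_i(v)|\le\frac{2v_*}{w_i}\prod_{j\ne i}\frac{w_j}{|w_j-w_i|},$$
where the product is over $1\le j\le k$. Rounding the nodes changes each factor by a relative amount at most $C/k$, and so changes the product by a bounded factor. For the unrounded nodes, the product equals
$$\frac{2}{\pi(i-\frac12)}\,\frac{\Gamma(k+\frac12)^2}{(k-i)!\,(k+i-1)!}\le\frac Ci\prod_{j=1}^{i-1}\frac{k-j}{k+j}\le\frac Ci\,e^{-i^2/(4k)},$$
where I used $\Gamma(k+\frac12)^2\le(k-1)!\,k!$. Consequently,
$$|b_{\ell,i}|\le CD^{-2}2^{-\ell}i^{-3}e^{-i^2/(4k)}. \tag{S13}$$
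Since $t_{\ell,i}/L_\ell^2\le4i^2/(D^2k)$, Condition S1(3) holds for large $D$.

**Coverage.** We have $w_i\le2i^2r_\ell^2$ and $i^{2j}e^{-i^2/(4k)}\le(4k)^jj!$. Thus (S2) and (S13) give
$$|\Delta_\ell(2j)|\le C2^{-\ell}(8kr_\ell^2)^jj!.$$
Since $j!\le\sqrt{(2j)!}$, for $\ell<k$ and large $D$,
$$\frac{|\Delta_\ell(2j)|}{L_\ell^{2j}\sqrt{(2j)!}}\le C2^{-\ell}(8/D^2)^j\le C2^{-\ell-j}.$$
By (S12), only $j>k$ contributes for these steps. By (S11), each step $\ell\ge k$ contributes at most $C2^{-\ell}$ in total.

Proposition 1 and Theorem S1(b) now give $\mathcal E_2\le C2^{-k}$, which is at most $\varepsilon$ for large $C_1$. The regret is at most $C(n\zeta)^{1/2}\le Cn^{1/2}\{\log(1/\varepsilon)\}^{1/4}$. ∎

*Proof of the upper bound in Theorem 2.* For a large constant $C_1$, take
$$\zeta:=C_1\min\big[\{\varepsilon\log(1/\varepsilon)\}^{-1},\ n^{1/3}(\log n)^{-4/3}\big].$$

**Choice of looks.** For each integer $i\in[\frac18\log_2\zeta,\frac14\log_2\zeta]$, consider a look with size $4^{-i}m_{[0]}$ and weight $\beta_i:=2^{-i}$. Then $2^i\rho\le s_i\le2\zeta^{1/4}\rho$, and Condition S1(1)–(2) holds for large $\zeta$.

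Fix a large constant $D$. For $\ell=0,1,\ldots$, give $n_\ell:=\lceil D2^{\ell/2}\rceil$ of these looks to step $\ell$, using each look once, for as long as enough remain. This supplies the steps $\ell<\ell_1$, where $2^{\ell_1/2}\asymp\log\zeta$. Discard unassigned looks and looks assigned to $\ell\ge J$. Since $\zeta^{1/8}$ dominates $\log\zeta$, every retained look satisfies $s_i\ge2s_{[\ell(i)+1]}$.

**Choice of adjustments.** For a look $i$ owned by $\ell$, put
$$\delta_\ell:=\sum_{i'}\pi_\ell^{\rm late}(i')(s_{[\ell+1]}-s_{i'}),\qquad b_i:=-\frac{\delta_\ell}{n_\ell(s_i-s_{[\ell+1]})}.$$
Then $\Delta_\ell(1)=0$. Because $0\le\delta_\ell\le s_{[\ell+1]}\le2^{1+\ell/2}\rho$, we have $|b_i|\le4\beta_i/D$. Also $t_i\le L_\ell^2$, so Condition S1(3) holds for large $D$.

**Coverage.** The looks owned by $\ell$ satisfy $\sum_i|b_i|s_i\le2s_{[\ell+1]}$. For $\ell<\min(\ell_1,J)$ and $j\ge2$, (S1) and (S2) therefore give
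$$L_\ell^{-j}|\Delta_\ell(j)|\le3\,(2^{1-\ell/2}/\zeta)\,(2\zeta^{-3/4})^{j-1}.$$
Using (S11) for the remaining steps, Proposition 1 and Theorem S1(b) yield
$$\mathcal E_1\le C\zeta^{-7/4}+\frac{C\,\mathbb 1(J>\ell_1)}{\zeta\log\zeta}.$$

If the first term attains the minimum defining $\zeta$, this bound is at most $\varepsilon$ for large $C_1$. If the second term does, then
$$L_{\ell_1}\ge c\,\zeta^{3/2}(\log\zeta)^2n^{-1/2}\ge1,$$
so $J\le\ell_1$ and $\mathcal E_1\le C\zeta^{-7/4}\le n^{-1/2}$. In both cases, the regret bound $C(n\zeta)^{1/2}$ has the required order. ∎

### S2.5 Results for estimated variances

Constants in this subsection may depend on $B$. I follow the strategy of Qiu (2025): compare the statistic with a finite-sample oracle, and apply
$$\Pr(V\le z-\eta)-\Pr(|V'-V|>\eta)\le\Pr(V'\le z)\le\Pr(V\le z+\eta)+\Pr(|V'-V|>\eta). \tag{S14}$$
This is Lemma S1 of that paper; see also Hall (1992, Section 2.7).

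I also use the coupling theorem of Sakhanenko (1984). Let $\xi_i$ be independent and centered, with $aE[|\xi_i|^3e^{a|\xi_i|}]\le E[\xi_i^2]$ for some $a>0$. They can be coupled with independent centered Gaussian variables $\xi_i'$ of the same variances so that
$$E\exp\Big\{ca\max_{j\le n}\Big|\sum_{i\le j}(\xi_i-\xi_i')\Big|\Big\}\le1+a\Big(\sum_{i\le n}E[\xi_i^2]\Big)^{1/2}.$$
Under Condition 2, the hypothesis holds with $a$ depending only on $B$. Moreover, $\sigma_a^2\le B$.

*Proof of Theorem 3.*

**Lower bounds.** Unit-variance Gaussian outcomes satisfy Condition 2. Suppose that both arms have at least $n^{1/3}$ units. Gaussian and chi-square tail bounds, with a union bound over sample sizes, give $|\hat Z-Z|\le Cn^{-1/6}\log n$ with probability at least $1-C/n$. By (S14), error $\varepsilon$ for $\hat Z$ implies error at most $2\varepsilon$ for $Z$. Theorems 1 and 2 apply when $\varepsilon\le1/4$, and the minimax bound applies otherwise.

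**The design.** Take the appropriate design from Section S2.4 with horizon $n':=\lceil2Bn\rceil$ and error $\min(\varepsilon/2,\varepsilon_B)$. Choose the constant $\varepsilon_B$ small enough that $\zeta\ge24B^2$. Since $\varepsilon\ge n^{-1/9}$, this design has at most $C\log^2n$ looks, all with sizes in $[2B\sqrt n,\ n/(8B)]$. Let $v_i$ denote its final variances, computed with $n'$.

Estimate each variance from the first $\lceil\sqrt n\rceil$ outcomes of its arm, and clip the estimate to $[1/B,B]$ to obtain $\tilde\sigma_a^2$. At look $i$, give arm $a$ a total of $\lceil m_i\tilde\sigma_a^2\rceil$ units. Apply the same decision rules to the current difference in means.

If the design stops and abandons arm $a$, bring that arm to $\lceil x\rceil$ units and give the rest to the other arm. Here $x$ solves
$$\frac{\tilde\sigma_a^2}{x}+\frac{\tilde\sigma_{1-a}^2}{n-x}=v_i,\qquad m_i\tilde\sigma_a^2\le x\le2m_i\tilde\sigma_a^2. \tag{S15}$$
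The left-hand side is at least $v_i$ at the left endpoint and less than $v_i$ at the right endpoint. Its derivative is at most $-c/m_i^2$ throughout. Hence the solution is unique, and changing the variances by $\delta$ changes it by at most $C\delta m_i$.

**The oracle.** The oracle uses the true variances and does not round sample sizes. It replaces the partial sums of arm $a$ by $x\mu_a+\sigma_aW_a(x)$, where $W_0$ and $W_1$ are independent Brownian motions obtained from the coupling theorem.

For each possible stopping look and abandoned arm, the oracle's interim and final estimates are jointly Gaussian with mean $\psi$. The interim variances are the $t_i$, and the final variance is the $v_i$ of the stopping look. The covariance of two estimates is the smaller of their variances, because the samples are nested. Thus the oracle's decisions and Wald statistic $Z$ have exactly the law they have in the Gaussian design with horizon $n'$.

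**Comparison.** Put $\delta:=Cn^{-1/4}\sqrt{\log n}$. With probability at least $1-C/n$, the following hold.

- Every sample variance based on at least $\sqrt n$ outcomes is within $\delta$ of the truth, by Bernstein's inequality.
- The actual and Brownian partial sums differ by at most $C\log n$, by the coupling theorem.
- At each oracle sample size $x$, we have $|W_a(x)|\le C\sqrt{x\log n}$ and $\sup_{|y-x|\le C\delta x}|W_a(y)-W_a(x)|\le C\sqrt{\delta x\log n}$, by Gaussian maximal inequalities.

On this event, each interim or final estimate associated with look $i$ is within $\delta'\sqrt{t_i}$ of its oracle counterpart, where $\delta':=Cn^{-1/8}\log n$. The squared estimated standard error is $v_i\{1+O(\delta)\}$.

By Theorem S1(c), the conditional probabilities of any sequence of decisions under the two procedures differ by a factor of at most $e^{\delta''}$, where $\delta'':=C\delta'\log^2n$. The decisions can therefore be coupled to agree, with the above event holding, except with probability $\delta''+C/n$. In that case $|\hat Z-Z|\le C\delta'$. Inequality (S14), applied to these statistics or to their absolute values, bounds the coverage error by
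$$\varepsilon/2+Cn^{-1/8}\log^3n\le\varepsilon.$$

Finally, the abandoned arm receives at most $3Bm_i$ units. The same multiplicative comparison of decision probabilities, together with Theorem S1(a), bounds the regret by $C(n'\zeta)^{1/2}+C$. This has the required order. ∎
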